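# Laurent's σ-Equivalence Is a Strong Bisimulation at a Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent's σ-equivalence identifies λμ-terms that differ by inessential permutations. Bonelli, Kesner and Viso extracted a strong bisimulation from it by weakening its renaming equation ρ, adding explicit operators, and restricting attention to certain normal forms. We remove all three restrictions. We define β- and μ-reduction at a distance on ordinary λμ-terms, and prove that the whole of σ-equivalence is a strong bisimulation for each of the two rules.

The proof goes through an auxiliary calculus whose structural equivalence has a single equation. It also makes full σ-equivalence a strong bisimulation in the ΛM-calculus of Bonelli, Kesner and Viso, with their meaningful rules and a stricter notion of plain form. Reduction at a distance is Church–Rosser modulo σ, generates the same conversion as Parigot's reduction modulo σ, and preserves strong normalisation. Finally, we show that Parigot's μ-rule has to be modified, and that the largest congruence that is a strong bisimulation cannot be effectively axiomatised.

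## 1. Introduction

A structural equivalence forgets the order in which independent parts of a program happen to be written. Equivalent programs ought then to compute alike, step for step. This is expressed by asking the equivalence to be a *strong bisimulation*, that is, a symmetric relation $\simeq$ such that
$$o\simeq p\ \text{ and }\ o\to o'\qquad\text{imply}\qquad p\to p'\ \text{ and }\ o'\simeq p'\ \text{ for some }p'.$$
We study this property for a λ-calculus with control operators.

**The intuitionistic case.** Regnier's σ-equivalence [Reg94] permutes redexes of λ-terms. It is not a strong bisimulation for β-reduction, because a permutation can separate an abstraction from its argument. One remedy is to use explicit substitutions, with rules that act at a distance [AK10, ABKL14]. Separated pairs can also be treated directly, as generalised redexes of pure terms [KN95].

**The classical case.** Laurent [Lau03] extended σ-equivalence to Parigot's λμ-calculus [Par92]. His relation $\simeq_\sigma$ has eight equations, among them the renaming equation
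$$[\alpha]\mu\beta.c\ \simeq_\rho\ c\{\beta\backslash\alpha\}.$$
Bonelli, Kesner and Viso [BKV24], revising [KBV20], introduced a calculus ΛM with explicit substitutions and replacements, and divided its rules into *plain* and *meaningful* ones. Their main theorem gives a strong bisimulation on plain normal forms, where a step is a meaningful rule followed by plain normalisation.

On λμ-terms, their relation corresponds to a proper subrelation $\simeq_\tau$ of $\simeq_\sigma$, in which ρ is replaced by three of its consequences. They identify ρ as the main obstacle to going further.

**Recovering the renaming equation.** Parigot's μ-rule passes an argument to every subterm named $\alpha$, and ρ changes the number of these subterms. We instead follow the argument through renamings and matched application–abstraction pairs, until it meets a variable, an abstraction or an unmatched application. We call these places the *receivers* of the function.

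Receivers determine two rules, $\Rightarrow_\beta$ and $\Rightarrow_\mu$, on ordinary λμ-objects (Definition 3.3). Each rule removes one application and delivers its argument. Neither refers to $\simeq_\sigma$ or normalises its result.

**Theorem 1.1.** *Laurent's $\simeq_\sigma$ is a strong bisimulation on all λμ-objects, both for $\Rightarrow_\beta$ and for $\Rightarrow_\mu$. More precisely, if $o\simeq_\sigma p$, there is a rule-preserving bijection between the redexes of $o$ and those of $p$ such that corresponding redexes have $\simeq_\sigma$-equivalent reducts.*

**Contributions.** Besides Theorem 1.1, we prove the following.

1. A *flat* classical calculus has a one-equation structural equivalence that is a strong bisimulation for every rule on every object (Theorem 5.2). On plain forms it captures exactly $\simeq_\sigma$ (Theorem 6.2).
2. Full σ-equivalence is a strong bisimulation for the meaningful rules of ΛM, once plain normalisation also removes non-linear renamings (Theorem 7.3).
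3. Reduction at a distance is Church–Rosser modulo $\simeq_\sigma$, agrees with λμ on conversion and normal forms modulo $\simeq_\sigma$, and preserves strong normalisation (Theorem 8.1). The same method shows that ΛM preserves strong normalisation (Corollary A.4), a question raised in [BKV24].
4. Two further strengthenings fail. One cannot keep all of Parigot's duplicating μ-steps (Proposition 3.1). Nor can one add equations until the largest strongly bisimilar congruence is reached (Proposition 8.2).

**Structure of the paper.** Section 2 fixes notation, and Section 3 defines reduction at a distance. Sections 4 and 5 treat the flat calculus. Section 6 relates it to λμ and proves Theorem 1.1. Section 7 deals with ΛM, Section 8 with rewriting properties, and Section 9 with related work. The termination and confluence proofs are in the appendices.

## 2. Preliminary Notions

We write $\to^*$ for the reflexive-transitive closure of $\to$, and compose relations by juxtaposition. An object is **terminating** if no infinite reduction starts from it. A relation has the **diamond property** if any two distinct one-step reducts of an object have a common one-step reduct. Confluence follows from the diamond property, and also from termination together with local confluence (Newman's lemma) [BN98].

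If an equivalence is a strong bisimulation for $\to$, then $\to$ induces a relation on its classes. Every reduction sequence of classes then lifts to one starting at any representative.

Objects are taken up to renaming of bound symbols. Bound symbols are chosen distinct from each other and from the free ones, and all operations avoid capture. We write $x\notin o$ when $x$ does not occur in $o$, and likewise for names.

## 3. The λμ-Calculus

### 3.1. Syntax and σ-equivalence

An **object** is a term or a command:
$$t::=x\mid t\,t\mid\lambda x.t\mid\mu\alpha.c\qquad\qquad c::=[\alpha]t.$$
We write $\{x\backslash u\}$ for substitution and $\{\beta\backslash\alpha\}$ for renaming. Parigot's reduction $\to_{\lambda\mu}$ is the closure under contexts of
$$(\lambda x.t)u\mapsto_\beta t\{x\backslash u\},\qquad(\mu\alpha.c)u\mapsto_\mu\mu\alpha.c',$$
where $c'$ is obtained from $c$ by turning every subcommand $[\alpha]t$ into $[\alpha]t\,u$.

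The relation $\simeq_\sigma$ is the congruence generated by the following equations. In $\sigma_4$–$\sigma_6$ we also require $\alpha\ne\beta'$ and $\beta\ne\alpha'$.
$$
\begin{array}{rcll}
(\lambda y.\lambda x.t)v&\simeq_{\sigma_1}&\lambda x.(\lambda y.t)v&x\notin v\\
(\lambda x.t\,v)u&\simeq_{\sigma_2}&(\lambda x.t)u\,v&x\notin v\\
(\lambda x.\mu\alpha.[\beta]t)u&\simeq_{\sigma_3}&\mu\alpha.[\beta](\lambda x.t)u&\alpha\notin u\\
{[\alpha']}(\mu\alpha.[\beta'](\mu\beta.c)w)v&\simeq_{\sigma_4}&[\beta'](\mu\beta.[\alpha'](\mu\alpha.c)v)w&\alpha\notin w,\ \beta\notin v\\
{[\alpha']}(\mu\alpha.[\beta']\lambda x.\mu\beta.c)v&\simeq_{\sigma_5}&[\beta']\lambda x.\mu\beta.[\alpha'](\mu\alpha.c)v&x,\beta\notin v\\
{[\alpha']}\lambda x.\mu\alpha.[\beta']\lambda y.\mu\beta.c&\simeq_{\sigma_6}&[\beta']\lambda y.\mu\beta.[\alpha']\lambda x.\mu\alpha.c&\\
\mu\alpha.[\alpha]t&\simeq_\theta&t&\alpha\notin t\\
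{[\alpha]}\mu\beta.c&\simeq_\rho&c\{\beta\backslash\alpha\}&
\end{array}
$$

As observed in [BKV24], θ forces one to disregard certain μ-steps that neither copy nor erase. In the presence of ρ, even some copying steps must go. Consider
$$w=(\mu\gamma.[\gamma]\mu\delta.[\gamma]x)\,y\ \to_\mu\ \mu\gamma.[\gamma](\mu\delta.[\gamma]x\,y)\,y=w'.$$

**Proposition 3.1.** *Let $\to$ be closed under contexts, with $w\to w'$. If $\simeq_\sigma$ is a strong bisimulation for $\to$, then $x\,y$ is not $\to$-terminating.*

*Proof.* By ρ and θ we have $w\simeq_\sigma x\,y$. Write $w'=\mathtt T\langle x\,y\rangle$. Then $\mathtt T^n\langle x\,y\rangle\simeq_\sigma\mathtt T^n\langle w\rangle\to\mathtt T^{n+1}\langle x\,y\rangle$ for all $n$. This infinite sequence of classes lifts to a reduction of $x\,y$. ∎

### 3.2. Reduction at a distance

An occurrence of a subterm is on the **spine** of an object if it is not inside the argument of any application of that object.

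**Definition 3.2.** The set $\mathrm{rec}(t)$ of **receivers** of $t$ is the following set of subterm occurrences:
$$
\begin{aligned}
\mathrm{rec}(x)&=\{x\},\qquad\mathrm{rec}(\lambda x.t)=\{\lambda x.t\},\qquad\mathrm{rec}(\mu\alpha.c)=\mathrm{rec}_\alpha(c),\\
\mathrm{rec}(t\,u)&=\begin{cases}\mathrm{rec}(v)&\text{if }\mathrm{rec}(t)=\{\lambda x.v\}\text{ and this occurrence is on the spine of }t,\\ \{t\,u\}&\text{otherwise.}\end{cases}
\end{aligned}
$$
Here $\mathrm{rec}_\alpha(o)$ is the union of the sets $\mathrm{rec}(v)$ over all subcommands $[\alpha]v$ of $o$. A term is **direct** if it has exactly one receiver and that receiver is on its spine.

The recursion only involves proper subterms, so it is well founded.

**Definition 3.3.** The relations $\Rightarrow_\beta$ and $\Rightarrow_\mu$ are the closures under contexts of
$$
\begin{array}{rcll}
\mathtt D\langle\lambda x.v\rangle\,u&\Rightarrow_\beta&\mathtt D\langle v\{x\backslash u\}\rangle&\text{if }\mathtt D\langle\lambda x.v\rangle\text{ is direct, with the displayed receiver,}\\
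t\,u&\Rightarrow_\mu&t\lhd u&\text{if }t\text{ is not direct.}
\end{array}
$$
The term $t\lhd u$ is obtained by inserting an application to $u$ immediately above each receiver of $t$. **Reduction at a distance**, written $\Rightarrow$, is the union of the two relations.

**Example 3.4.** Every β-step is a $\Rightarrow_\beta$-step, with $\mathtt D=\Box$. On $(\mu\alpha.[\alpha]f(\lambda y.\mu\delta.[\alpha]y))u$, the rule $\Rightarrow_\mu$ acts as Parigot's rule does. The term $w$ above is $\Rightarrow$-normal, since its function part is direct with receiver $x$.

The ρ-equivalent terms used in [BKV24] to exhibit the failure of bisimulation now have ρ-equivalent reducts, because neither function part has a receiver:
$$(\mu\alpha.[\alpha]\mu\beta.[\gamma]x)u\Rightarrow_\mu\mu\alpha.[\alpha]\mu\beta.[\gamma]x,\qquad(\mu\alpha.[\gamma]x)u\Rightarrow_\mu\mu\alpha.[\gamma]x.$$

## 4. The Flat Calculus

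### 4.1. Terms

The flat calculus gives a name to every intermediate stack of arguments. Its objects are commands and boxes:
$$
\begin{array}{lrcl}
\textbf{(Commands)}&c&::=&[\alpha]x\mid\pi.c\\
\textbf{(Boxes)}&u&::=&\mu\alpha.c\\
\textbf{(Prefixes)}&\pi&::=&(\beta\leftarrow u\cdot\alpha)\mid(x\cdot\beta\leftarrow\alpha)\mid(x\leftarrow u)
\end{array}
$$
The three prefixes are called **push**, **pop** and **substitution**. In $\pi.c$, the symbols to the left of the arrow are bound in $c$, which is the **scope** of $\pi$. We write $\mathtt L$ for a possibly empty list of prefixes.

The **nodes** of an object are its occurrences of prefixes and of **leaves** $[\alpha]x$. The **surface** of $\pi_1\ldots\pi_n.[\alpha]x$ consists of these $n+1$ nodes, without the nodes inside their boxes.

The name $\alpha$ displayed in a leaf, push or pop is its **subject**. A **use** of a name is a node having it as subject. The uses of a push or pop are those of the name it binds. A push is **linear** if it has exactly one use and this use is on the surface of its scope.

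There are two operations besides renaming.

- The **substitution** $c\{x\backslash\mu\gamma.d\}$ replaces each leaf $[\alpha]x$ by $d\{\gamma\backslash\alpha\}$.
- The **replacement** $c\{\!\{\beta\backslash u\cdot\alpha\}\!\}$ gives each use of $\beta$ a fresh subject $\beta'$, and inserts $(\beta'\leftarrow u\cdot\alpha)$ immediately in front of it.

### 4.2. Reduction semantics

**Definition 4.1.** Flat reduction is the closure under contexts of
$$
\begin{array}{rcll}
(\beta\leftarrow u\cdot\alpha).\mathtt L.(x\cdot\gamma\leftarrow\beta).c&\mapsto_{\mathtt B}&(x\leftarrow u).\mathtt L.c\{\gamma\backslash\alpha\}&\beta\notin\mathtt L,\ \beta\notin c\\
(x\leftarrow u).c&\mapsto_{\mathtt S}&c\{x\backslash u\}&\\
(\beta\leftarrow u\cdot\alpha).c&\mapsto_{\mathtt R}&c\{\!\{\beta\backslash u\cdot\alpha\}\!\}&\text{the push is not linear.}
\end{array}
$$

We identify a redex with its first prefix, and speak of **firing** that node. The $\mathtt B$-redexes are thus the linear pushes whose use is a pop. A $\mathtt B$-step deletes the pop and turns the push into a substitution. Every node other than the pop keeps its identity and stays in the same box. All three rules are stable under renaming of free names.

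For ΛM we need a variant of $\mathtt R$. The **stack** of a non-linear push $\pi_1$ is the longest sequence $\pi_1,\dots,\pi_n$ in which each $\pi_{i+1}$ is a linear push with use $\pi_i$. An $\mathtt{Rs}$-step deletes these $n$ pushes. It inserts a fresh copy of $\pi_n\ldots\pi_1$ in front of each use of $\pi_1$, and redirects that use to the copy.

**Lemma 4.2.** *The relation $\to_{\mathtt B}$ is terminating and stable under substitution. It has the diamond property, also when the identities of nodes are recorded.*

*Proof.* Each step removes a node. The name bound by a $\mathtt B$-redex is not the subject of a leaf, so substitution does not change its uses.

Consider two distinct redexes. Their pops are distinct. In the notation of the rule, firing the first changes only the uses of $\beta$, $\gamma$ and $\alpha$. The name bound by the second is none of these: $\gamma$ is bound by a pop, and $\alpha$ has a use that is a push. Hence each redex survives the other. Both orders delete the same pops, convert the same pushes and identify the same names. ∎

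We call $\mathtt B$-normal objects **plain**, and write $\mathcal P(c)$ for the $\mathtt B$-normal form of $c$. For plain $c$ and $X\in\{\mathtt S,\mathtt R\}$, we put $c\rightsquigarrow_X\mathcal P(d)$ whenever $c\to_X d$.

A $\mathtt B$-step can change whether another push is linear. The next lemma isolates a situation in which this does not matter. Call a redex **settled** if it is a substitution, or a non-linear push with a plain scope.

**Lemma 4.3.** *Suppose that $c\to_X d$ fires a settled redex $\pi$. Then $\pi$ is an $X$-redex of $\mathcal P(c)$, and firing it gives $\mathcal P(c)\rightsquigarrow_X\mathcal P(d)$.*

*Proof.* Let $c\to_{\mathtt B}c_1$ fire $\pi'=(\beta'\leftarrow u'\cdot\alpha')$ against $(x'\cdot\gamma'\leftarrow\beta')$. We show that $\pi$ is settled in $c_1$, and that firing it there gives some $d_1$ with $d\to_{\mathtt B}^*d_1$. The lemma follows by iteration.

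If $\pi$ is a push, then $\pi'$ is neither $\pi$ nor in its scope. So none of $\alpha',\beta',\gamma'$ is bound by $\pi$ or by a push in its scope. All these pushes keep their uses, and $\pi$ stays settled.

If $\pi'$ lies in the box of $\pi$, we obtain $d_1$ by firing every copy of $\pi'$ in $d$.

Otherwise the pop is also outside that box. It is the only use of $\beta'$, so $\beta'$ is not free in $\pi$ and is not the subject of a leaf. Firing $\pi$ therefore leaves exactly one copy of the $\mathtt B$-redex. Firing that copy gives $d_1$, because $\{\gamma'\backslash\alpha'\}$ commutes with substitution, and with the replacement of any name other than $\gamma'$ and $\alpha'$. ∎

## 5. A Strong Bisimulation for the Flat Calculus

**Definition 5.1.** The **structural equivalence** $\equiv$ is the congruence generated by the **swap**
$$\pi_1.\pi_2.c\equiv\pi_2.\pi_1.c\qquad\text{if neither prefix binds a symbol free in the other.}$$

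A linear push can be swapped forward until it reaches its use. Hence
$$(\beta\leftarrow u\cdot\alpha).c\equiv c\{\!\{\beta\backslash u\cdot\alpha\}\!\}\qquad\text{when the push is linear.}\tag{1}$$

A sequence of swaps from $c$ to $d$ identifies the nodes of $c$ with those of $d$.

**Theorem 5.2.** *Let $c\equiv d$ and $X\in\{\mathtt B,\mathtt S,\mathtt R,\mathtt{Rs}\}$. The same nodes are $X$-redexes in $c$ and in $d$, and firing the same node gives $\equiv$-equivalent results. Thus $\equiv$ is a strong bisimulation for each rule on all flat objects.*

*Proof.* It suffices to consider one swap, of $\pi_1$ and $\pi_2$. It preserves the binder of every occurrence of a symbol, and the box containing every node. These data determine uses, linearity and stacks. Hence they determine the redexes.

Fire the same node on both sides. Each rule acts node by node, turning a prefix into a possibly empty list of prefixes and a leaf into a command. The image of a node depends on that node and on the data of the redex, but not on its position along its surface.

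If the swap lies in a box that the step copies or erases, the two results differ by one swap in each copy.

Otherwise they differ only in the order of two adjacent lists $\mathtt L_1$ and $\mathtt L_2$, the images of $\pi_1$ and $\pi_2$. Suppose that a symbol bound by $\mathtt L_1$ were free in $\mathtt L_2$. It would then be free in the result where $\mathtt L_2$ comes first. This is impossible, since no rule creates free symbols. The same holds with the lists exchanged. So the two lists can be interchanged by swaps. ∎

The proof applies equally to rules that serve a single leaf or a single use and retain the prefix. These are the flat versions of linear substitution and single replacement.

**Corollary 5.3.** *If $c\equiv d$, then $\mathcal P(c)\equiv\mathcal P(d)$. Consequently $\equiv$ is a strong bisimulation on plain objects for $\rightsquigarrow_{\mathtt S}$ and for $\rightsquigarrow_{\mathtt R}$.*

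*Proof.* Simulate $c\to_{\mathtt B}^*\mathcal P(c)$ from $d$. The object reached is equivalent to $\mathcal P(c)$, so it has no $\mathtt B$-redex. ∎

## 6. Correspondence Results

### 6.1. Equivalences

A λμ-term $t$ and a name $\alpha$ determine a flat command $t^\alpha$, and a λμ-object $o$ determines a flat object $o^\flat$. With $\beta$ fresh,
$$
\begin{array}{lll}
x^\alpha=[\alpha]x,&(\lambda x.t)^\alpha=(x\cdot\beta\leftarrow\alpha).t^\beta,&(t\,u)^\alpha=(\beta\leftarrow u^\flat\cdot\alpha).t^\beta,\\
(\mu\gamma.c)^\alpha=c^\flat\{\gamma\backslash\alpha\},&([\alpha]t)^\flat=t^\alpha,&t^\flat=\mu\beta.t^\beta.
\end{array}
$$
We put $\mathsf N(o)=\mathcal P(o^\flat)$.

Structural inductions show that the translation commutes with renaming, and that $(t\{x\backslash u\})^\alpha=t^\alpha\{x\backslash u^\flat\}$. They also give, for each context $\mathtt O$, a flat context $\mathtt F$ and a renaming $\varrho$ such that
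$$\mathtt O\langle t\rangle^\flat=\mathtt F\langle t^\alpha\varrho\rangle\quad(\alpha\text{ fresh}),\qquad\text{or}\qquad\mathtt O\langle c\rangle^\flat=\mathtt F\langle c^\flat\varrho\rangle,\tag{2}$$
according to the sort of the hole.

For the opposite direction, reserve a name $\omega$ that is never bound or otherwise used. The **read-back** $\mathsf r$ fixes leaves, commutes with $\mu\alpha$, and satisfies
$$
\begin{aligned}
\mathsf r((\beta\leftarrow u\cdot\alpha).c)&=[\alpha](\mu\beta.\mathsf r(c))\,\mathsf r(u),\\
\mathsf r((x\cdot\beta\leftarrow\alpha).c)&=[\alpha]\lambda x.\mu\beta.\mathsf r(c),\\
\mathsf r((x\leftarrow u).c)&=[\omega](\lambda x.\mu\delta.\mathsf r(c))\,\mathsf r(u)\qquad(\delta\text{ fresh}).
\end{aligned}
$$
Write $\rhd$ for one use, in any context, of ρ from left to right or of θ from right to left.

**Lemma 6.1.**

1. *For every λμ-object $o$, we have $o\rhd^*\mathsf r(o^\flat)$.*
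2. *If $c\to_{\mathtt S}d$, then $\mathsf r(c)\to_\beta\rhd^*\mathsf r(d)$. If $c\to_{\mathtt R}d$, then $\mathsf r(c)\to_\mu\rhd^*\mathsf r(d)$.*
3. *If $c\equiv d$ or $c\to_{\mathtt B}d$, then $\mathsf r(c)\simeq_\sigma\mathsf r(d)$.*

*Proof.* (1) We prove $[\alpha]t\rhd^*\mathsf r(t^\alpha)$ by induction on $t$. For an abstraction or application, θ-expand the immediate subterms and apply the induction hypothesis. For $\mu\gamma.c$, apply the hypothesis to $c$ and then use ρ. The claim for terms follows by one more θ-expansion.

(2) Contract the redex displayed in the read-back of the prefix, and remove the leading $[\omega]\mu\delta$ or $[\alpha]\mu\beta$ by ρ. For $\mathtt S$, finish with one ρ-step at each substituted leaf. For $\mathtt R$, each $[\beta]v$ has become $[\alpha]v\,\mathsf r(u)$, and we θ-expand $v$.

(3) For $\beta\notin c$, the equations θ, ρ, $\sigma_3$ and ρ give, in turn,
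$$
\begin{aligned}
\mathsf r((\beta\leftarrow u\cdot\alpha).(x\cdot\gamma\leftarrow\beta).c)
&\simeq_\sigma[\alpha](\lambda x.\mu\gamma.\mathsf r(c))\,\mathsf r(u)\\
&\simeq_\sigma[\alpha](\lambda x.\mu\gamma.[\omega]\mu\delta.\mathsf r(c))\,\mathsf r(u)\\
&\simeq_\sigma[\alpha]\mu\gamma.[\omega](\lambda x.\mu\delta.\mathsf r(c))\,\mathsf r(u)\\
&\simeq_\sigma\mathsf r((x\leftarrow u).c\{\gamma\backslash\alpha\}).
\end{aligned}\tag{3}
$$
Swaps among pushes and pops read back to $\sigma_4$–$\sigma_6$. With $\alpha$ and $\gamma$ fresh, (3) trades a substitution for a push and a pop. This reduces all other swaps to those cases. For a $\mathtt B$-step, swap the push across $\mathtt L$, apply (3), and swap the resulting substitution back. ∎

**Theorem 6.2.** *For λμ-objects, $o\simeq_\sigma p$ if and only if $\mathsf N(o)\equiv\mathsf N(p)$.*

*Proof.* If $\mathsf N(o)\equiv\mathsf N(p)$, then Lemma 6.1 gives $o\simeq_\sigma\mathsf r(\mathsf N(o))\simeq_\sigma\mathsf r(\mathsf N(p))\simeq_\sigma p$.

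For the converse, note that $\mathcal P(c)\equiv\mathcal P(d)$ is the equivalence generated by swaps and $\mathtt B$-steps, by Corollary 5.3. It is therefore closed under contexts and renamings. By (2), it suffices to check the eight equations.

The two sides of θ have equal translations, as do those of ρ. The two sides of each of $\sigma_4$–$\sigma_6$ translate to the two sides of a swap.

For the remaining equations, use $((\lambda x.t)u)^\delta\to_{\mathtt B}(x\leftarrow u^\flat).t^\delta$. Both sides of $\sigma_3$ reduce to $(x\leftarrow u^\flat).t^\beta\{\alpha\backslash\delta\}$. The left sides of $\sigma_1$ and $\sigma_2$ reduce to
$$(y\leftarrow v^\flat).(x\cdot\gamma\leftarrow\delta).t^\gamma\qquad\text{and}\qquad(x\leftarrow u^\flat).(\gamma\leftarrow v^\flat\cdot\delta).t^\gamma.$$
Their right sides reduce to the same commands with the two prefixes swapped. ∎

### 6.2. Reductions

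The nodes of $o^\flat$ correspond bijectively to the occurrences of variables, abstractions and applications in $o$, and we identify them. Such an occurrence is on the spine of $t$ exactly when it is on the surface of $t^\alpha$.

**Lemma 6.3.** *The following hold in $\mathsf N(o)$.*

1. *The uses of a free name $\alpha$ are $\mathrm{rec}_\alpha(o)$.*
2. *If the pop of an abstraction $\lambda x.v$ is still present, its uses are $\mathrm{rec}(v)$.*
3. *The node of an application $v\,u$ is a substitution if $v\,u$ is a $\Rightarrow_\beta$-redex. Otherwise it is a push whose uses are $\mathrm{rec}(v)$.*

*Proof.* It suffices to treat $o=[\delta]t$, since the case of a term follows by taking $\delta$ fresh. We argue by induction on $t$. The case of a variable is immediate.

If $t=\lambda x.v$, then $\mathsf N(o)=(x\cdot\beta\leftarrow\delta).\mathsf N([\beta]v)$. The new pop is a use of $\delta$. Its own uses are $\mathrm{rec}_\beta([\beta]v)=\mathrm{rec}(v)$.

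If $t=\mu\gamma.c$, then $\mathsf N(o)=\mathsf N(c)\{\gamma\backslash\delta\}$. So $\delta$ acquires the additional uses $\mathrm{rec}_\gamma(c)=\mathrm{rec}(t)$.

If $t=v\,u$, then $o^\flat\to_{\mathtt B}^*(\beta\leftarrow\mathsf N(u)\cdot\delta).\mathsf N([\beta]v)$. Only the first push can be a $\mathtt B$-redex, and its uses are $\mathrm{rec}(v)$. Hence it is a $\mathtt B$-redex exactly when $t$ is a $\Rightarrow_\beta$-redex. If it is not, we are done, as $\mathrm{rec}(t)=\{t\}$.

If it is, let $\mathrm{rec}(v)=\{\lambda x.v'\}$. Firing the push transfers the uses of this pop to $\delta$. By item 2 of the induction hypothesis, these are $\mathrm{rec}(v')=\mathrm{rec}(t)$. The remaining pushes and pops keep their uses. So the result is plain and satisfies all three items. ∎

**Proposition 6.4.** *The $\Rightarrow_\beta$-redexes of $o$ are exactly the $\mathtt S$-redexes of $\mathsf N(o)$, and its $\Rightarrow_\mu$-redexes are exactly the $\mathtt R$-redexes of $\mathsf N(o)$. If contracting a redex gives $o\Rightarrow o'$, then firing its node gives $\mathsf N(o)\rightsquigarrow\mathsf N(o')$.*

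*Proof.* The first statement follows from Lemma 6.3(3).

Let the redex be $t\,u$, with contractum $t'$. We find flat commands $c$ and $d$ such that
$$(t\,u)^\alpha\to_{\mathtt B}^*c\to_X d\qquad\text{and}\qquad(t')^\alpha\to_{\mathtt B}^*d,\tag{4}$$
where the $X$-step fires the node of $t\,u$ and this node is settled. By (2), the same then holds in any context, and Lemma 4.3 gives the result.

Take $\beta$ fresh, and fix a sequence $t^\beta=c_0\to_{\mathtt B}\cdots\to_{\mathtt B}c_n=\mathcal P(t^\beta)$. By Lemma 6.3, the receivers of $t$ are the uses of $\beta$ in $c_n$. So no receiver is the push or the pop of one of these steps. In particular, the name bound by a push being fired is not, at that moment, the subject of a receiver.

*Case $\Rightarrow_\mu$.* Obtain $c_i^+$ from $c_i$ as follows. For each receiver, with current subject $\delta$, give it a fresh subject $\beta'$ and insert $(\beta'\leftarrow u^\flat\cdot\delta)$ in front of it. Then $c_0^+=(t\lhd u)^\beta$.

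By the preceding observation, the insertions do not affect the redex fired at stage $i$. Its renaming acts on the subjects of the inserted pushes as it did on those of the receivers. Hence $c_i^+\to_{\mathtt B}c_{i+1}^+$. So (4) holds with
$$c=(\beta\leftarrow u^\flat\cdot\alpha).c_n,\qquad d=c_n\{\!\{\beta\backslash u^\flat\cdot\alpha\}\!\}=c_n^+\{\beta\backslash\alpha\}.$$
The push is settled, because $t$ is not direct and $c_n$ is plain.

*Case $\Rightarrow_\beta$.* Here $t=\mathtt D\langle\lambda x.v\rangle$, and the receiver appears in $c_i$ as a pop $(x\cdot\gamma\leftarrow\delta_i)$. Obtain $c_i^-$ by deleting this pop and renaming $\gamma$ to $\delta_i$. Then $c_0^-=\mathtt D\langle v\rangle^\beta$.

The push fired at stage $i$ binds neither $\gamma$ nor $\delta_i$, so it is still a redex of $c_i^-$. The two deletions identify the same names in either order. Hence $c_i^-\to_{\mathtt B}c_{i+1}^-$. Put
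$$c=(x\leftarrow u^\flat).c_n^-\{\beta\backslash\alpha\},\qquad d=c_n^-\{\beta\backslash\alpha\}\{x\backslash u^\flat\}.$$
Then $(t\,u)^\alpha\to_{\mathtt B}^*(\beta\leftarrow u^\flat\cdot\alpha).c_n\to_{\mathtt B}c\to_{\mathtt S}d$. Finally, Lemma 4.2 gives $(t')^\alpha=c_0^-\{\beta\backslash\alpha\}\{x\backslash u^\flat\}\to_{\mathtt B}^*d$. ∎

**Proof of Theorem 1.1.** Let $o\simeq_\sigma p$. Theorem 6.2 gives $\mathsf N(o)\equiv\mathsf N(p)$. Proposition 6.4 and Theorem 5.2 then give a rule-preserving bijection between the redexes of $o$ and those of $p$.

Let corresponding redexes contract to $o'$ and $p'$. By Proposition 6.4, the objects $\mathsf N(o')$ and $\mathsf N(p')$ arise by firing the same node in $\mathsf N(o)$ and $\mathsf N(p)$ and taking plain forms. Theorem 5.2 and Corollary 5.3 give $\mathsf N(o')\equiv\mathsf N(p')$. Hence $o'\simeq_\sigma p'$ by Theorem 6.2. ∎

## 7. Full σ-Equivalence in ΛM

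We recall what we need from [BKV24, Sections 4–6]. The ΛM-calculus adds two constructs to λμ: explicit substitutions $t[x\backslash u]$, and explicit replacements $c[\![\beta\backslash^\alpha s]\!]$ with $s=u_1\cdots u_n$ and $n\ge1$. The latter binds $\beta$ in $c$ and counts as a free occurrence of $\alpha$.

A name is **linear** in a command if it occurs exactly once, and this occurrence is outside all arguments, contents of substitutions and lists $s$. Let $\mathtt K$ range over lists of explicit substitutions. The **plain forms** of ΛM are the objects with no subterm $\mathtt K\langle\lambda x.t\rangle u$ or $\mathtt K\langle\mu\alpha.c\rangle u$, and no explicit replacement whose bound name is linear.

**Executing** $t[x\backslash u]$ gives $t\{x\backslash u\}$. Executing $c[\![\beta\backslash^\alpha s]\!]$ gives $c$ with two changes: each $[\beta]t$ becomes $[\alpha]t\,u_1\cdots u_n$, and each $c'[\![\gamma\backslash^\beta s']\!]$ becomes $c'[\![\gamma\backslash^\alpha s'\cdot s]\!]$. A **meaningful step** $o\rightsquigarrow_{\Lambda M}o'$ executes one operator of a plain form and then takes the plain normal form.

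The expansion $\mathsf e$ into λμ is homomorphic, except that
$$\mathsf e(t[x\backslash u])=(\lambda x.\mathsf e(t))\,\mathsf e(u),\qquad\mathsf e(c[\![\beta\backslash^\alpha s]\!])=[\alpha](\mu\beta.\mathsf e(c))\,\mathsf e(u_1)\cdots\mathsf e(u_n).$$
For ΛM-objects, write $o\simeq_\sigma p$ when $\mathsf e(o)\simeq_\sigma\mathsf e(p)$. By [BKV24, Section 6], this relation contains plain reduction and the structural equivalence of that paper. It also contains ρ.

**Definition 7.1.** A plain form of ΛM is **tidy** if, in each of its subcommands $[\alpha]\mathtt K\langle\mu\beta.c\rangle$, the name $\beta$ is linear in $c$.

Extend the translation by $(t[x\backslash u])^\alpha=(x\leftarrow u^\flat).t^\alpha$ and
$$(c[\![\beta_1\backslash^\alpha s]\!])^\flat=(\beta_n\leftarrow u_n^\flat\cdot\beta_{n+1})\ldots(\beta_1\leftarrow u_1^\flat\cdot\beta_2).c^\flat,\qquad\beta_{n+1}=\alpha,$$
with $\beta_2,\dots,\beta_n$ fresh. Then $\mathsf e(o)^\flat\to_{\mathtt B}^*o^\flat$. So Theorem 6.2 gives, for all ΛM-objects,
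$$o\simeq_\sigma p\iff\mathcal P(o^\flat)\equiv\mathcal P(p^\flat).\tag{5}$$

**Lemma 7.2.** *Let $o$ be tidy. Then $o^\flat$ is plain. Its $\mathtt S$-redexes and $\mathtt{Rs}$-redexes correspond bijectively to the explicit substitutions and explicit replacements of $o$. If executing an operator of $o$ gives $o_1$, then firing the corresponding redex gives an object $\equiv o_1^\flat$.*

*Proof.* We first claim that, for every subcommand $c$, the free occurrences of a name in $c$ correspond bijectively to its uses in $c^\flat$. Moreover, the occurrences outside arguments, substitution contents and lists correspond to the uses on the surface.

The proof is by induction. The only case needing an argument is $[\alpha]\mathtt K\langle\mu\beta.c'\rangle$. The displayed occurrence of $\alpha$ contributes the uses of $\beta$ in $(c')^\flat$. By the condition of Definition 7.1 and the induction hypothesis, there is exactly one, and it is on the surface. The claim uses no other property of $o$.

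Now inspect the pushes of $o^\flat$.

- An application has a function part $\mathtt K\langle x\rangle$ or $\mathtt K\langle t\,u\rangle$. So its push is linear, and its use is a leaf or the push of another application.
- In an explicit replacement, the push of $u_i$ for $i\ge2$ is linear, and its use is the push of $u_{i-1}$.
- The push of $u_1$ is non-linear, by the claim.

Hence there is no $\mathtt B$-redex. Also, the push of $u_n$ is not the use of any linear push. So the stack of the push of $u_1$ consists of exactly the $n$ pushes of its replacement. This gives the bijection.

For explicit substitutions, the last statement holds because the translation commutes with substitution. For an explicit replacement, compare the two results at each occurrence of its bound name $\beta$, innermost first. At $c'[\![\gamma\backslash^\beta s']\!]$ they agree. At $[\beta]t$, the translation of $o_1$ puts the copied stack in front of the translation of $t$. The $\mathtt{Rs}$-step puts it in front of the single surface node corresponding to this occurrence. These differ by swaps, as in (1). ∎

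**Theorem 7.3.**

1. *From any ΛM-object $o$ one can compute a tidy plain form $\mathcal T(o)\simeq_\sigma o$.*
2. *If $o\simeq_\sigma p$ are tidy and $o\rightsquigarrow_{\Lambda M}o'$, then $p\rightsquigarrow_{\Lambda M}p'$ for some $p'\simeq_\sigma o'$, by executing an operator of the same kind.*

*Hence full σ-equivalence is a strong bisimulation on tidy forms, for meaningful steps followed by $\mathcal T$.*

*Proof.* (1) In $\mathcal P(o^\flat)$, move each linear push in front of its use by (1), innermost first. A later move does not separate an earlier push from its use, since a node has only one subject. Each maximal run of linear pushes now ends at a leaf or at a non-linear push. Read this object as a ΛM-object, recursively:

- A run ending at a leaf becomes $[\alpha]x\,u_1\cdots u_n$, with $n\geq0$.
- A non-linear push, together with the run before it, becomes an explicit replacement.
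- A pop becomes $[\alpha]\lambda x.\mu\beta.c$.
- A command $(x\leftarrow u).c$ becomes $[\gamma]\big((\mu\gamma'.c')[x\backslash u]\big)$. Here $\gamma$ is the free name displayed by the outermost constructor of the reading of $c$. The command $c'$ is that reading with this one occurrence changed to a fresh $\gamma'$.

The result $\mathcal T(o)$ satisfies the linearity condition of Definition 7.1, and it translates back to the rearranged object. All its applications are headed by variables. By the claim in the preceding proof, the names bound by its explicit replacements are not linear. So it is a tidy plain form, and (5) gives $\mathcal T(o)\simeq_\sigma o$.

(2) By (5) and Lemma 7.2, we have $o^\flat\equiv p^\flat$. Let $o_1$ be the result of the execution in $o$. Theorem 5.2 and Lemma 7.2 give an operator of the same kind in $p$ whose execution yields $p_1$ with $p_1^\flat\equiv o_1^\flat$. Then $o_1\simeq_\sigma p_1$ by Corollary 5.3 and (5). Plain normalisation preserves this relation. ∎

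Tidiness cannot be omitted. The plain form of the term $w$ of Section 3.1 has a meaningful step, whereas $x\,y\simeq_\sigma w$ has none.

## 8. Rewriting Properties

The next theorem shows that reduction at a distance is a faithful presentation of λμ modulo σ.

**Theorem 8.1.** *Let $o$ and $p$ be λμ-objects.*

1. *For $X\in\{\beta,\mu\}$, if $o\Rightarrow_X p$, then $o\simeq_\sigma\to_X\simeq_\sigma p$.*
2. *The objects $o$ and $p$ are convertible using $\to_{\lambda\mu}$ and $\simeq_\sigma$ if and only if they have $\simeq_\sigma$-equivalent $\Rightarrow^*$-reducts. In particular, $\Rightarrow$ is Church–Rosser modulo $\simeq_\sigma$.*
3. *The object $o$ is $\Rightarrow$-normal if and only if it is $\simeq_\sigma$-equivalent to a λμ-normal form.*
4. *If $o$ is $\to_{\lambda\mu}$-terminating, then it is $\Rightarrow$-terminating.*

*Proof.* Item 1 follows from Proposition 6.4 and Lemma 6.1.

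For item 3, the applications of a λμ-normal form are headed by variables, so it is $\Rightarrow$-normal. By Theorem 1.1, so is every equivalent object. Conversely, if $o$ is $\Rightarrow$-normal, then $\mathsf N(o)$ has no substitutions and no non-linear pushes. So $\mathcal T(o)$ is a λμ-normal form.

Item 4 is proved in Appendix A, and item 2 in Appendix B. ∎

Can one go on adding equations until no larger strong bisimulation remains? Let $\sim$ be the largest congruence that is a strong bisimulation for both $\Rightarrow_\beta$ and $\Rightarrow_\mu$. It exists because the transitive closure of a union of such congruences is another one.

**Proposition 8.2.** *The relation $\sim$ is not recursively enumerable. Hence it strictly contains $\simeq_\sigma$, and no recursively enumerable set of equations generates it.*

*Proof.* Let $\mathcal U$ be the set of closed λ-terms without β-normal form. It is not recursively enumerable [Bar84]. With $\Omega=(\lambda x.xx)(\lambda x.xx)$, we show for closed λ-terms $t$ that
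$$(\lambda z.y)\,t\sim(\lambda z.y)\,\Omega\iff t\in\mathcal U.$$

An induction on Definition 3.2 shows that every λ-term is direct. It also shows that, if $\mathtt D$ is the context of the receiver, there is a substitution $\vartheta$ for the variables bound by $\mathtt D$ such that $\mathtt D\langle v\rangle\to_\beta^*v\vartheta$ for all $v$. So on λ-terms, every $\Rightarrow$-step is a $\Rightarrow_\beta$-step and a β-conversion. Thus every element of $\mathcal U$ has a $\Rightarrow_\beta$-step, and all its reducts lie in $\mathcal U$.

Relate two objects when they differ only in the choice of $u\in\mathcal U$ in subterms $(\lambda z.v)u$ with $z\notin v$. A step inside such a $u$ is matched by any step inside its counterpart. Every other step is matched by the same step. Indeed, $u$ is closed and contains no receiver of an enclosing term, while $\lambda z.v$ is a receiver only of itself. So such a step can copy or erase the subterm, modify $v$, or discard $u$, and it does so independently of $u$. The transitive closure of this relation is therefore contained in $\sim$.

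Conversely, suppose $t$ has a normal form $t_0$. Then $(\lambda z.y)t\Rightarrow^*(\lambda z.y)t_0$, and the only maximal reduction of this reduct has length one. The only reducts of $(\lambda z.y)\Omega$ are itself and $y$, and neither has this property. ∎

## 9. Conclusion

The equation ρ is compatible with strong bisimulation, provided that arguments are delivered through renamings. With this change, all of Laurent's equivalence becomes a strong bisimulation on the original syntax.

Several ingredients come from earlier work. The separation of plain from meaningful steps in the classical setting, including the treatment of linear replacement as inessential, is due to [KBV20, BKV24]. On λ-terms, $\Rightarrow_\beta$ is the generalised β-reduction of Kamareddine and Nederpelt [KN95]; see also [Gue17]. Pédrot and Saurin [PS16] use closure contexts to extend linear head reduction to λμ. Theirs is an evaluation strategy, whereas $\Rightarrow$ applies in every context.

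The flat calculus is a form of continuation-passing style with stacks as pairs [SR98, Thi97]. It is also close to the π-calculus presentation of polarized proof-nets [HL10]. Theorem 6.2 is an untyped, term-level counterpart of Laurent's correspondence between σ-equivalence and those nets [Lau03]. Barenbaum, Bonelli and Lerena [BBL26] obtain a strong bisimulation for a classical linear λ-calculus in which λμ can be simulated. Their result concerns the structural equivalence of that typed calculus.

We have not settled the confluence of $\rightsquigarrow_{\Lambda M}$ on arbitrary plain forms, which is also asked in [BKV24]. Nor have we treated call-by-value control.

## Appendix A. Preservation of Strong Normalisation

We use a variant of the non-idempotent types of Kesner and Vial [KV20], with weakening at binders. Let
$$\kappa::=\ast\mid I\to U,$$
where $U$ is a non-empty finite multiset of $\kappa$'s and $I$ is a finite multiset of $U$'s. Put
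$$\mathrm{dom}(I\to U)=I,\qquad\mathrm{cod}(I\to U)=U,\qquad\mathrm{dom}(\ast)=[\,],\qquad\mathrm{cod}(\ast)=[\ast],$$
and extend $\mathrm{cod}$ additively to multisets. An environment assigns an $I$ to each variable, and a possibly empty multiset of $\kappa$'s to each name. The rules are
$$
\frac{}{x:[U]\vdash x:U}\qquad
\frac{\Gamma\vdash t:U\quad\Gamma(x)\subseteq I}{\Gamma\setminus x\vdash\lambda x.t:[I\to U]}\qquad
\frac{\Gamma\vdash t:U}{\Gamma+(\alpha:U)\vdash[\alpha]t}\qquad
\frac{\Gamma\vdash c\quad\Gamma(\alpha)\subseteq U}{\Gamma\setminus\alpha\vdash\mu\alpha.c:U}
$$
$$
\frac{\Gamma\vdash t:[\kappa_1,\dots,\kappa_n]\qquad(\Delta_i\Vdash u:\kappa_i)_{1\le i\le n}}{\Gamma+\sum_i\Delta_i\vdash t\,u:\sum_i\mathrm{cod}(\kappa_i)}
$$
Here $\Delta\Vdash u:\kappa$ denotes a **supply** for $\kappa$. This is a non-empty finite family of derivations for $u$ whose multiset of types includes $\mathrm{dom}(\kappa)$, and whose environments sum to $\Delta$.

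The application rule has weight $2n-1$, and the other rules have weight $0$. The **weight** of a derivation is the sum of the weights of its rules.

Every subobject is typed at least once, and those on the spine exactly once. Environments mention only free symbols. A subderivation can always be replaced by one with the same type and a smaller environment. In comparing environments we ignore $\omega$, which is never bound.

**Lemma A.1.** *Steps of $\to_\beta$, $\to_\mu$ and $\rhd$ preserve typing without increasing the environment or the weight. So does passing from $\mathsf r(c)$ to $\mathsf r(d)$ when $c\to_{\mathtt B}d$. The weight decreases strictly for β, and also for μ unless the bound name occurs exactly once.*

*Proof.* By the remarks above, it suffices to treat root steps.

For β, replace the axioms for $x$ by members of the supply. An application rule disappears.

For μ, let $\mu\alpha.c$ have type $U$, of size $n$. Let the naming rules for $\alpha$ have premises of types $U_1,\dots,U_m$, so that $\sum_jU_j\subseteq U$. Insert an application rule at each of these premises, using the supplies for the elements of $U_j$. The new entry for $\alpha$ is $\sum_j\mathrm{cod}(U_j)\subseteq\mathrm{cod}(U)$, as required.

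The weight $2n-1$ is replaced by $\sum_j(2|U_j|-1)$. This is $0$ if $m=0$, and at most $2n-m$ otherwise. So the decrease is strict unless $m=1$, and $m=1$ forces $\alpha$ to occur exactly once.

For ρ, delete the two rules and rename. For a θ-expansion, insert two rules of weight $0$.

For $\mathtt B$, use the notation of Definition 4.1. The command $\mathsf r(c)$ is on the spine, so it is typed once. The term $\lambda x.\mu\gamma.\mathsf r(c)$ has a type $[I\to U]$, where $I\to U$ belongs to the type of the abstraction $\mu\beta$. Delete the three rules for $[\beta]\lambda x.\mu\gamma$, rename $\gamma$ to $\alpha$, and keep the rules for $\mathtt L$.

The entry for $x$ is then included in $I$. The contribution of $\gamma$ to $\alpha$ is included in $U$, which was part of the old entry for $\alpha$. Give $\mu\delta$ the type $[\ast]$ and $\lambda x$ the type $[I\to[\ast]]$, and reuse the supply for $I\to U$. The new application rule has weight $1$, which is at most that of the old one. ∎

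**Lemma A.2.** *If $\mathsf r(c)$ is typable, then $c$ is terminating for $\to_{\mathtt B}\cup\to_{\mathtt S}\cup\to_{\mathtt R}$.*

*Proof.* By Lemmas 6.1(2) and A.1, the weight never increases. It decreases except possibly for $\mathtt B$-steps and for $\mathtt R$-steps whose push has exactly one use.

The former decrease the number $k$ of nodes. The latter preserve $k$ and move the push into a box. So they strictly increase the sum, over all nodes, of the number of enclosing boxes. This sum is at most $k^2$. ∎

**Lemma A.3.** *A λμ-object is typable if it is $\to_{\lambda\mu}$-terminating, or if all its variable occurrences are free.*

*Proof.* In the second case, a structural induction gives a typing in which every arrow has an empty domain. Give each variable the type $[\ast]$, give $\mu\alpha.c$ the type $\Gamma(\alpha)+[\ast]$, and use one derivation of the argument as each supply.

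In the first case, use induction on the length of the longest reduction, and then on size. Abstractions, μ-abstractions and commands follow from the induction hypothesis. A term $x\,u_1\cdots u_n$ receives the type $[\ast]$.

What remains is a redex with argument $u$, applied to further arguments. By induction, both $u$ and the head reduct are typable. The contractum is typed once, say by $U$. It suffices to give the redex the type $U$ in any environment, as there is no binder above it.

For $(\lambda x.t)u$, replace the derivations of the substituted copies of $u$ by axioms for $x$. Let $I$ be the multiset of their types. These derivations, with one further derivation of $u$, form a supply for $I\to U$.

For $(\mu\alpha.c)u$, let $U_1,\dots,U_m$ be the function types in the rules typing the inserted applications. Then $U=\sum_j\mathrm{cod}(U_j)+W$ for some $W$. Remove those rules and keep their supplies. Give $\mu\alpha.c$ the type $\sum_jU_j$, adding the element $[\,]\to W$ if $W$ is non-empty. Any derivation of $u$ is a supply for this element. The resulting type is non-empty and has codomain $U$. ∎

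*Proof of Theorem 8.1(4).* By Lemma A.3, $o$ is typable. By Lemmas 6.1(1) and A.1, so is $\mathsf r(o^\flat)$. By Lemma A.2, $\mathsf N(o)$ is $\rightsquigarrow$-terminating. Proposition 6.4 concludes. ∎

**Corollary A.4.** *A terminating λμ-object is terminating for the full reduction of ΛM. Its plain form is therefore $\rightsquigarrow_{\Lambda M}$-terminating.*

*Proof.* The steps of ΛM are the executions of explicit operators and the two rules
$$\mathtt K\langle\lambda x.t\rangle u\mapsto\mathtt K\langle t[x\backslash u]\rangle,\qquad\mathtt K\langle\mu\alpha.c\rangle u\mapsto\mathtt K\langle\mu\alpha'.c[\![\alpha\backslash^{\alpha'}u]\!]\rangle.$$
Under $\mathsf e$, these two rules become θ-expansions and moves from $(\lambda x.t)v\,u$ to $(\lambda x.t\,u)v$. Such a move only permutes typing rules, so it preserves typing and weight.

Executing a substitution becomes a β-step. Executing a replacement becomes $n$ μ-steps and a ρ-step. By Lemmas A.3 and A.1, an infinite reduction would therefore end with only the two displayed rules and executions of replacements whose name occurs exactly once.

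All these steps decrease the polynomial measure of [BKV24, Appendix B]. The decrease for replacements is stated there for linear contexts. Its calculation uses only that a context acts on the measure as $k\mapsto ak+b$ with $a>0$ and $b\ge0$, which is proved there for every context. ∎

## Appendix B. Confluence Modulo σ

Let $\to_{\mathtt A}$ be $\to_{\mathtt B}\cup\to_{\mathtt R}$, and let $\approx$ be the equivalence generated by $\to_{\mathtt A}$ and $\equiv$. It is closed under contexts and renamings. By (1), applying rule $\mathtt R$ without its side condition is zero or one step on $\equiv$-classes. We use this freely.

**Lemma B.1.** *The relation $\to_{\mathtt A}$ is terminating and confluent on $\equiv$-classes.*

*Proof.* Replace the variable of every leaf by a fresh free variable. This does not affect $\mathtt A$-steps, so termination follows from Lemmas A.3 and A.2.

By Theorem 5.2 and Newman's lemma, it remains to join two steps from one object. For two $\mathtt B$-steps, use Lemma 4.2. Otherwise let $\pi=(\beta\leftarrow u\cdot\alpha)$ be an $\mathtt R$-redex and $\pi'$ the other redex. If both are $\mathtt R$-redexes, choose $\pi$ outside the box and the scope of $\pi'$.

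- If $\pi'$ lies in $u$, firing $\pi$ and then all copies of $\pi'$ has the same effect as firing $\pi'$ and then $\pi$.
- If $\pi'$ lies outside $u$ and its subject is not $\beta$, the two firings commute.
- If the subject of $\pi'$ is $\beta$, firing $\pi$ puts a copy $\pi''$ in front of $\pi'$. Fire $\pi'$ and then $\pi''$. Each use that $\pi'$ passes to its subject then gets its own copy of $\pi$. This is also the result of firing $\pi'$ and then $\pi$. ∎

Thus each $\approx$-class contains an $\mathtt A$-normal object, unique up to $\equiv$.

**Lemma B.2.** *Write $\widehat c$ for $c\{\!\{\beta\backslash u\cdot\alpha\}\!\}$, and let $x\notin u$. Then $\widehat{c\{x\backslash v\}}\approx\widehat c\,\{x\backslash\widehat v\}$. Moreover, $\approx$ is compatible with substitution in both arguments.*

*Proof.* Let $v=\mu\gamma.d$. The two sides differ only at the leaves $[\beta]x$ of $c$. There the left side has $\widehat d\{\!\{\gamma\backslash u\cdot\alpha\}\!\}$ and the right side has $(\gamma\leftarrow u\cdot\alpha).\widehat d$. These are $\approx$-equivalent.

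Compatibility in the substituted box follows from closure under contexts and renamings. In the other argument, swaps and $\mathtt B$-steps are stable under substitution. For an $\mathtt R$-step, apply the first statement with $\beta\notin v$ and with $u\{x\backslash v\}$ in place of $u$. ∎

Suppose that some substitutions of $c$ are **marked**. Let $|c|$ be the result of executing them. That is, $|(x\leftarrow u).c|=|c|\{x\backslash|u|\}$ for a marked prefix, and $|\cdot|$ is homomorphic elsewhere. Clearly $c\to_{\mathtt S}^*|c|$. Marks are inherited along swaps and $\mathtt A$-steps, and substitutions created by $\mathtt B$ are unmarked.

**Lemma B.3.** *If $c\equiv d$ or $c\to_{\mathtt A}d$, then $|c|\approx|d|$.*

*Proof.* By Lemma B.2, it suffices to treat root steps.

A swap of unmarked prefixes remains a swap. If one of the prefixes is marked, the results are equal, since the prefixes are independent. A $\mathtt B$-step remains a $\mathtt B$-step, since the marked substitutions neither contain its bound name nor act on a leaf with that subject.

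For $\mathtt R$, we have
$$|(\beta\leftarrow u\cdot\alpha).c|\approx|c|\{\!\{\beta\backslash|u|\cdot\alpha\}\!\}\approx\big|c\{\!\{\beta\backslash u\cdot\alpha\}\!\}\big|.$$
The second equivalence is by induction on $c$, using Lemma B.2 at marked prefixes. ∎

**Lemma B.4.** *If $c$ and $d$ are convertible using $\approx$ and $\to_{\mathtt S}$, then $\mathcal P(c)$ and $\mathcal P(d)$ have $\equiv$-equivalent $\rightsquigarrow^*$-reducts.*

*Proof.* We apply Takahashi's argument [Tak95] to $\approx$-classes. Fix an $\mathtt A$-normal object $n_C$ in each class $C$. Put $C\Rrightarrow D$ if some marking of some $c\in C$ has $|c|\in D$. This relation contains the $\mathtt S$-steps. By Lemmas B.1 and B.3, we may always take $c=n_C$.

Let $\Sigma(c)$ execute all substitutions of $c$. The usual substitution lemma gives $\Sigma(c\{x\backslash u\})=\Sigma(c)\{x\backslash\Sigma(u)\}$. Hence $\Sigma(|c|)=\Sigma(c)$ for every marking. So $C\Rrightarrow D$ implies that $D\Rrightarrow C'$, where $C'$ is the class of $\Sigma(n_C)$. Therefore $\Rrightarrow$ has the diamond property, and the classes of $c$ and $d$ have a common $\Rrightarrow^*$-reduct.

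It remains to realise these steps. For $c\in C$, Lemma B.1 gives $\mathcal P(c)\rightsquigarrow_{\mathtt R}^*\equiv n_C$. If $C\Rrightarrow D$, Lemma 4.3 gives
$$n_C\rightsquigarrow_{\mathtt S}^*\mathcal P(|n_C|)\rightsquigarrow_{\mathtt R}^*\equiv n_D.$$
Corollary 5.3 moves all uses of $\equiv$ to the end. ∎

*Proof of Theorem 8.1(2).* The "if" direction follows from item 1.

For the converse, we check that convertible objects have convertible translations. For $\simeq_\sigma$ this is Theorem 6.2. By (2), it remains to treat root steps. For β, we have $((\lambda x.t)u)^\alpha\to_{\mathtt B}\to_{\mathtt S}(t\{x\backslash u\})^\alpha$.

For μ, let a hat denote $\{\!\{\beta\backslash u^\flat\cdot\alpha\}\!\}$ on flat objects. On λμ-objects, let it denote the operation turning each $[\beta]t$ into $[\alpha]t\,u$. The redex translates to
$$((\mu\beta.c)u)^\alpha=(\beta\leftarrow u^\flat\cdot\alpha).c^\flat\approx\widehat{c^\flat},$$
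and its contractum translates to $(\widehat c\,)^\flat$.

A simultaneous induction gives $(\widehat c\,)^\flat\approx\widehat{c^\flat}$, and $(\widehat t\,)^\delta\approx\widehat{t^\delta}$ for $\delta\ne\beta$. The only case that is not immediate is $c=[\beta]t$. There, with $\delta$ fresh,
$$(\widehat c\,)^\flat=(\delta\leftarrow u^\flat\cdot\alpha).(\widehat t\,)^\delta\approx\widehat{t^\delta}\{\!\{\delta\backslash u^\flat\cdot\alpha\}\!\}=\widehat{t^\beta}.$$

By Lemma B.4, $\mathsf N(o)$ and $\mathsf N(p)$ have $\equiv$-equivalent $\rightsquigarrow^*$-reducts. Proposition 6.4 lifts both reductions to $\Rightarrow$, and Theorem 6.2 shows that their endpoints are $\simeq_\sigma$-equivalent. ∎
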